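\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\rightleftharpoons}

\title{\bf Transience and ergodicity of bimolecular\\ strongly endotactic reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

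\begin{document}
\maketitle

\begin{abstract}
Endotactic stochastic mass-action systems of order one are exponentially ergodic, whereas transient and null recurrent examples are known in order seven. We show that both kinds of instability already occur in order two, which answers a question of Xu. In particular, we give a strongly endotactic network, with at most two molecules per complex and no conservation law, that is transient from every non-absorbing state for all rate constants. In the opposite direction, we prove that a strongly endotactic system of order two is exponentially ergodic on each closed class as soon as it has one inflow reaction, or at most three species. No outflows are required and the products are arbitrary. Counterexamples show that the bounds on the order and on the number of species in this stability theorem are optimal.
\end{abstract}

\section{Introduction}

A reaction network with mass-action kinetics has a deterministic model, which is a system of differential equations, and a stochastic model, which is a continuous-time Markov chain on the molecule counts. Rate constants are seldom known. It is therefore desirable to infer the stability of either model from the list of reactions alone.

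For the deterministic model, a useful condition is that the dominant reactions point inwards. It is formalised by endotactic networks \cite{CNP} and their subclass of strongly endotactic networks, whose deterministic models are permanent \cite{GMS}. The latter were also expected to be stochastically stable, but this turned out to be false. Anderson, Cappelletti, Kim and Nguyen \cite{ACKN} showed that
$$0\to 2A+B\to 4A+4B\to A$$
is transient. Independently, Agazzi and Mattingly \cite{AM} found transient and null recurrent examples among the asiphonic strongly endotactic networks of \cite{ADE}. These examples have order eight and seven, respectively, where the order is the largest number of molecules in a source complex. Elementary chemical reactions, on the other hand, rarely have order above two.

The known results in low order are positive. Endotactic systems of order one are exponentially ergodic \cite{Xu1}, and those of order two are non-explosive \cite{Xu2}. Binary strongly endotactic networks are positive recurrent once suitable outflow reactions are added \cite{ACKN}; see \cite{AK,ACK} for related results on networks with one linkage class, and \cite{WX} for one-dimensional networks. Recently, positive recurrence has been proved for all weakly reversible networks \cite{CC,Peng} (see also \cite{AACLM} for two species). Weakly reversible networks are endotactic, but the converse fails. Xu \cite{Xu2} raised the question of the smallest order at which an endotactic system can be transient on a closed class.

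We show that the answer is two, for null recurrence as well as for transience. The mechanism is visible in the network
\begin{equation}\label{eq:four}
2B\to D,\qquad 2C\to D,\qquad D\to B+C\rev A+D .
\end{equation}
In the deterministic model, the monomial of $B+C$ never exceeds the monomials of both $2B$ and $2C$, and this is what makes the network stable. In the stochastic model, one molecule of $B$ and one of $C$ can react with each other while both dimerisations are blocked. The count of $A$ then tends to infinity. Theorem \ref{thm:transient} builds on this to give an example that is transient for all rate constants, on a closed class containing every positive state.

Our main positive result, Theorem \ref{thm:main}, rests on the fact that such blocking is the only obstruction to stability for strongly endotactic networks of order two. A single inflow reaction removes it, and the system is then exponentially ergodic. This covers every asiphonic strongly endotactic network of order two, with products of any size. In order three the statement is false (Proposition \ref{prop:three}).

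The proof uses tier sequences, introduced in \cite{And} and applied to strongly endotactic networks in \cite{ACKN}. It also uses a drift condition over several steps of the jump chain \cite{MT}, which was combined with tiers in \cite{ACK}. Our Lyapunov function is the smallest entropy that remains when a fixed amount of source complexes is removed from the state. Related ideas occur for weakly reversible networks. Cappelletti and Cuniberti \cite{CC} measure the molecules left unused by a reaction, and use Dickson's lemma, as we do. To our knowledge, subtracting a complex inside an entropy-type function goes back to the work of Kriebel cited in \cite{CC}. Here a product need not be a source and a reaction cannot in general be undone, so those arguments do not apply.

Section \ref{sec:back} contains the definitions. In Section \ref{sec:case} we solve one example exactly, and in Section \ref{sec:trans} we give the two main counterexamples. Ergodicity is treated in Section \ref{sec:erg}. Two routine lemmas are proved in the Appendix.

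\section{Background and definitions}\label{sec:back}

We write $|x|$ for the $\ell_1$-norm of $x\in\R^d$ and $\one$ for the vector of ones. Inequalities, logarithms and positive parts of vectors are taken coordinate by coordinate. For $x,y\in\Z^d_{\ge0}$, let $(x)_y=\prod_i x_i!/(x_i-y_i)!$ if $y\le x$, and $(x)_y=0$ otherwise.

\subsection{Stochastic mass-action systems}

A reaction network on species $S_1,\dots,S_d$ is a finite non-empty set of reactions $y\to y'$, where the \emph{source} $y$ and the \emph{product} $y'$ are distinct elements of $\Z^d_{\ge0}$, called complexes. We identify $y$ with $\sum_i y_iS_i$ and assume that each species occurs in some complex. The set of sources is denoted by $\cY$, and the \emph{order} of the network is $\max_{y\in\cY}|y|$. The network is \emph{binary} if all sources and all products have norm at most two. An \emph{inflow} is a reaction with source $0$.

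Given rate constants $\kappa_{y\to y'}>0$, the stochastic mass-action system is the Markov chain $\{X(t)\colon t\ge0\}$ on $\Z^d_{\ge0}$ in which $y\to y'$ takes $x$ to $x+y'-y$ at rate $\kappa_{y\to y'}(x)_y$. Put
$$\Lambda(x)=\max_{y\in\cY}\,(x)_y.$$
A state $x$ is absorbing if $\Lambda(x)=0$, and otherwise $\Lambda(x)\ge1$. Let $(Y_k)_{k\ge0}$ be the jump chain, which is kept constant at absorbing states. There is $C_0\geq 1$ such that, at each non-absorbing state $x$,
\begin{equation}\label{eq:jump}
C_0^{-1}\frac{(x)_y}{\Lambda(x)}\ \le\ P_x(\text{the first reaction is }y\to y')\ \le\ C_0\frac{(x)_y}{\Lambda(x)}.
\end{equation}

Let $\St$ be the real span of the reaction vectors $y'-y$. The chain remains in its \emph{compatibility class} $(X(0)+\St)\cap\Z^d_{\ge0}$. By a \emph{closed class} we mean a closed communicating class. The chain is \emph{exponentially ergodic} on a closed class $\Gamma$ if there are a probability measure $\pi$ on $\Gamma$ and $\eta>0$ such that, for each $x\in\Gamma$, the total variation distance between $P_x(X(t)\in\cdot)$ and $\pi$ is $O(e^{-\eta t})$.

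\subsection{Strongly endotactic networks}

For $w\in\R^d$ let $h(w)=\max_{y\in\cY}w\cdot y$. A source $y$ is \emph{$w$-maximal} if $w\cdot y=h(w)$.

\begin{Definition}[\cite{GMS}]
A network is \emph{strongly endotactic} if the following hold for every $w\in\R^d$.
\begin{enumerate}[label=(E\arabic*)]
\item Every reaction $y\to y'$ with a $w$-maximal source satisfies $w\cdot(y'-y)\le0$.
\item If $w$ is not orthogonal to $\St$, then at least one of these inequalities is strict.
\end{enumerate}
\end{Definition}

Strongly endotactic networks are endotactic, and a network whose directed graph of complexes is strongly connected is strongly endotactic \cite{GMS}. For the examples we use the following test. A set of sources is called \emph{closed} if it contains the product of every reaction whose source it contains.

\begin{Lemma}\label{lem:test}
Suppose that every product is a source. Suppose also that, whenever the set of $w$-maximal sources is closed, it equals $\cY$. Then the network is strongly endotactic.
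\end{Lemma}
\begin{proof}
Condition (E1) holds because $w\cdot y'\le h(w)$ for each product $y'$. If none of its inequalities is strict, then the $w$-maximal sources form a closed set. All complexes are then $w$-maximal, so $w$ is orthogonal to $\St$.
\end{proof}

\section{A case study}\label{sec:case}

We add a species $E$ to \eqref{eq:four} and consider the binary network
\begin{equation}\label{eq:five}
\begin{gathered}
2B\to D,\qquad 2C\to D,\qquad B+C\underset{\kappa_2}{\overset{\kappa_1}{\rev}}A+D,\qquad D\xrightarrow{\kappa_3}B+C,\\
D\underset{\kappa_5}{\overset{\kappa_4}{\rev}}E,\qquad A+E\xrightarrow{\kappa_6}D .
\end{gathered}
\end{equation}
The rate constants of the first two reactions play no role. Writing states as sums of species, let
$$g_n=nA+B+C,\qquad d_n=nA+D,\qquad e_n=nA+E,\qquad n\ge0 .$$
The species $B,C,D,E$ act as a three-state switch that controls $A$. We analyse the system at the returns of this switch to the state $D$.

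\begin{Proposition}\label{prop:case}
The network \eqref{eq:five} is strongly endotactic, and $\Gamma=\{g_n,d_n,e_n\colon n\ge0\}$ is a closed class. On $\Gamma$ the chain is
\begin{enumerate}[(a)]
\item positive recurrent if $\kappa_3<\kappa_4$,
\item null recurrent if $\kappa_3=\kappa_4$ and $\kappa_5\le\kappa_6$,
\item transient in all other cases.
\end{enumerate}
\end{Proposition}

\begin{proof}
Every product is a source. Suppose that the set $M$ of $w$-maximal sources is closed. There is a directed path from each source to $B+C$, so $B+C\in M$. As $B+C$ is the midpoint of $2B$ and $2C$, these lie in $M$ too. By closedness $D,A+D,E\in M$. Hence $w_A=0$ and $A+E\in M$, so Lemma \ref{lem:test} applies.

The transitions out of the states of $\Gamma$, with their rates, are
$$g_n\xrightarrow{\kappa_1}d_{n+1},\quad d_n\xrightarrow{\kappa_2n}g_{n-1},\quad d_n\xrightarrow{\kappa_3}g_n,\quad d_n\xrightarrow{\kappa_4}e_n,\quad e_n\xrightarrow{\kappa_5}d_n,\quad e_n\xrightarrow{\kappa_6n}d_{n-1}.$$
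Thus $\Gamma$ is a closed class. Let $\gamma=\kappa_5/\kappa_6$. Watched only while it is in $\{d_n\colon n\ge0\}$, the chain is a birth-death process with birth rate $\kappa_3$ and death rate $\mu_n=\kappa_4n/(n+\gamma)$. Put
$$\pi_n=\prod_{j=1}^n\frac{\kappa_3}{\mu_j}=\Big(\frac{\kappa_3}{\kappa_4}\Big)^{n}\prod_{j=1}^n\Big(1+\frac{\gamma}{j}\Big),$$
which is of exact order $(\kappa_3/\kappa_4)^nn^\gamma$. The birth-death process, and hence the chain on $\Gamma$, is recurrent if and only if $\sum_n1/\pi_n=\infty$. This happens precisely in cases (a) and (b). The balance equations on $\Gamma$ are solved by
$$\pi(d_n)=\pi_n,\qquad \pi(g_n)=\frac{\kappa_2(n+1)\pi_{n+1}+\kappa_3\pi_n}{\kappa_1},\qquad \pi(e_n)=\frac{\kappa_4\pi_n}{\kappa_5+\kappa_6n}.$$
This measure is finite in case (a) and infinite in case (b).
\end{proof}

\begin{remark}\label{rem:four}
The same argument shows that the four-species network \eqref{eq:four} is strongly endotactic. Started from $g_0$, the process watched on the states $d_n$ is now a pure birth process. Hence the count of $A$ tends to infinity for all rate constants, and the chain never enters a closed class.
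\end{remark}

\section{Two transient networks}\label{sec:trans}

In Section \ref{sec:case}, conservation laws keep the number of molecules other than $A$ small, and two reactions never fire on $\Gamma$. Neither feature is essential. Consider the binary network
\begin{equation}\label{eq:six}
\begin{gathered}
2B\to D_1,\qquad 2C\to D_1,\qquad D_1\to B+C,\qquad D_3\to B+C,\\
B+C\rev A+D_1,\qquad D_1\rev A+D_2,\qquad D_2\rev A+D_3,\\
D_3\rev D_3+B,\qquad D_3\rev D_3+C .
\end{gathered}
\end{equation}

\begin{Theorem}\label{thm:transient}
The network \eqref{eq:six} is strongly endotactic and $\St=\R^6$. Apart from the absorbing states there is exactly one closed class, and it contains $\Z^6_{>0}$. For every choice of rate constants, every non-absorbing state is transient.
\end{Theorem}

\begin{proof}
\emph{Strong endotacticity.} Every product is a source. Suppose that the set $M$ of $w$-maximal sources is closed. If $M$ contains one of $D_2$ and $A+D_3$, then it contains both. It then contains $D_3$ as well, because
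$$w\cdot D_3+w\cdot(A+D_2)=w\cdot D_2+w\cdot(A+D_3)=2h(w).$$
Every source other than $D_2$ and $A+D_3$ has a directed path to $B+C$. Hence $B+C\in M$ in all cases. As before, $2B,2C,D_1,A+D_1\in M$, so $w_A=0$. It follows successively that $A+D_2$, $D_2$, $A+D_3$, $D_3$, $D_3+B$ and $D_3+C$ lie in $M$. Thus $M=\cY$ and Lemma \ref{lem:test} applies. Moreover $w_B=w_C=0$, so $h(w)=0$ and $w=0$. Since $M$ is closed whenever $w$ is orthogonal to $\St$, this also proves $\St=\R^6$.

\emph{Communicating classes.} While at least one molecule of $D_3$ is kept, a single molecule of any species can be added or removed with no other net change. For $B$ and $C$ this is immediate. For the other species it is shown in the table, where each row uses only the earlier ones.
\begin{center}
\begin{tabular}{c|l|l}
 & to add one molecule & to remove one molecule\\ \hline
$D_1$ & add $2B$, fire $2B\to D_1$ & fire $D_1\to B+C$, remove $B,C$\\
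$A$ & add $B,C$, fire $B+C\to A+D_1$, remove $D_1$ & add $D_1$, fire $A+D_1\to B+C$, remove $B,C$\\
$D_2$ & add $D_1$, fire $D_1\to A+D_2$, remove $A$ & add $A$, fire $A+D_2\to D_1$, remove $D_1$\\
$D_3$ & add $D_2$, fire $D_2\to A+D_3$, remove $A$ & fire $D_3\to B+C$, remove $B,C$
\end{tabular}
\end{center}
Hence all states containing $D_3$ belong to one communicating class $\Gamma$. From any non-absorbing state one can produce $D_3$, passing through $D_1$ and $D_2$ if necessary. No reaction leads to an absorbing state, since every product is a source. Therefore $\Gamma$ is closed, and the non-absorbing states outside $\Gamma$ are transient.

\emph{Transience of $\Gamma$.} Let $g_n=nA+B+C$ and $d_n^i=(n+i)A+D_i$ for $i=1,2,3$. The state $g_n$ is reached from $nA+D_3$, so it lies in $\Gamma$. Call the firing of a reaction with source $D_3$ a \emph{failure}. Started from $g_n$, and until it fails or reaches $g_{n+1}$, the chain moves on the path
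$$g_n\ \rev\ d_n^1\ \rev\ d_n^2\ \rev\ d_n^3 .$$
Steps to the right have constant rates, and steps to the left have rates of order $n$. The state $g_{n+1}$ is reached from $d_n^1$ at a constant rate, and failures occur only at $d_n^3$, at a constant rate.

Let $\varphi_n$ be the probability of failing before reaching $d_n^1$, starting from $d_n^2$. Then $\varphi_n\le (K/n)(K/n+\varphi_n)$ for a constant $K$ and all $n\geq 1$, so $\varphi_n=O(n^{-2})$. Starting from $g_n$, the probability of failing before reaching $g_{n+1}$ is therefore
$$\varepsilon_n=\frac{\kappa_{D_1\to A+D_2}\,\varphi_n}{\kappa_{D_1\to B+C}+\kappa_{D_1\to A+D_2}\,\varphi_n}=O(n^{-2}),\qquad \varepsilon_n<1 .$$
We conclude by an infinite product, as in \cite[Example 3.1]{ACKN}. With probability $\prod_{n\ge0}(1-\varepsilon_n)>0$, the chain started from $g_0$ passes through $g_1,g_2,\dots$ without a failure. On this event it visits $g_0$ only finitely often, so $\Gamma$ is transient.
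\end{proof}

The networks considered so far have no inflow. In order three, transience is possible in the presence of one.

\begin{Proposition}\label{prop:three}
The network
$$0\underset{\varepsilon}{\overset{1}{\rev}}A+B\xrightarrow{1}A+2B\xrightarrow{1}A$$
is strongly endotactic, and its chain is irreducible on $\Z^2_{\ge0}$. It is transient for $0<\varepsilon\le1/36$.
\end{Proposition}

\begin{proof}
Replacing $A+2B\to A$ by $A+2B\to A+B$ only halves a reaction vector, so it does not affect (E1) or (E2). The resulting graph is strongly connected, which proves the first claim.

Write a state as $(a,b)$, and suppose $a,b\ge1$. The last two reactions allow $b$ to be raised or lowered by one. Combined with the first two, they allow the same for $a$. Hence the positive states communicate. Any state $(a,b)$ communicates with $(a+1,b+1)$, so the chain is irreducible.

Let $f(a,b)=5a-g(b)$, where $g(0)=0$, $g(1)=4$, $g(2)=3$, and $g(b)=b+2$ for $b\ge3$. The inflow raises $f$ by at least $1$, and $A+B\to0$ lowers it by at most $6$. For $b\ge1$ the other two reactions contribute $ab\,\psi(b)$ to the drift of $f$, where
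$$\psi(b)=g(b)-g(b+1)+(b-1)\big(g(b)-g(b-2)\big),$$
and the last term is zero for $b=1$. We find $\psi(1)=\psi(2)=\psi(3)=1$, $\psi(4)=8$, and $\psi(b)=2b-3$ for $b\ge5$. Thus $\psi(b)\ge b/3$, and at every state the drift of $f$ is at least
$$1+ab\,(b/3-6\varepsilon)\ \ge\ 1+ab^2/6 .$$
The total jump rate is $1+ab(b+\varepsilon)\le1+2ab^2$. Hence $f(Y_k)$ has bounded increments with conditional mean at least $1/12$. By the strong law of large numbers for martingales, $f(Y_k)\to\infty$ a.s.
\end{proof}

\section{Ergodicity}\label{sec:erg}

\subsection{Conditions on the network}

\begin{Assumption}\label{as:order}
The network is strongly endotactic and has order at most two.
\end{Assumption}

\begin{Assumption}\label{as:open}
At least one of the following holds.
\begin{enumerate}[(a)]
\item There is an inflow, that is, $0\in\cY$.
\item Whenever $S_j\notin\cY$, $2S_j\notin\cY$ and $S_i+S_{i'}\in\cY$ (possibly with $i=i'$), at least one of $S_j+S_i$ and $S_j+S_{i'}$ is a source.
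\item There are at most three species.
\end{enumerate}
\end{Assumption}

In particular, (b) holds if $S_j$ or $2S_j$ is a source for each $j$. This is the condition imposed in \cite{ACK} on binary weakly reversible networks with one linkage class.

\begin{Theorem}\label{thm:main}
Suppose Assumptions \ref{as:order} and \ref{as:open} hold, and let the rate constants be arbitrary. From every initial state the chain is non-explosive, and the time at which it enters the union of the closed classes has a finite exponential moment. On every closed class the chain is positive recurrent and exponentially ergodic.
\end{Theorem}

By Proposition \ref{prop:three}, the order cannot be raised to three, even if both (a) and (c) hold. By Remark \ref{rem:four}, the number of species in (c) cannot be raised to four.

Recall that a \emph{siphon} is a non-empty set of species such that every reaction with one of them in its product has one of them in its source. A network without siphons is \emph{asiphonic}.

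\begin{Corollary}\label{cor:order}
\begin{enumerate}[(a)]
\item The smallest order of an endotactic stochastic mass-action system that is transient on a closed class is two. The same holds with null recurrent in place of transient, and with strongly endotactic in place of endotactic.
\item The smallest order of an asiphonic strongly endotactic stochastic mass-action system that is not positive recurrent on some closed class is three.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Every endotactic stochastic mass-action system of order at most one is exponentially ergodic on its closed classes \cite{Xu1}. Examples of order two are given by Proposition \ref{prop:case}.

(b) An asiphonic network has an inflow, since otherwise the set of all species is a siphon. Theorem \ref{thm:main} therefore applies up to order two. The network of Proposition \ref{prop:three} is asiphonic, because its inflow produces both species.
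\end{proof}

The rest of the section proves Theorem \ref{thm:main}, and Assumption \ref{as:order} is in force throughout. We construct a function $U$ whose upward jumps have uniformly bounded exponential moments. We then show that, from every distant state, a few likely reactions either lower $U$ by a large amount or lead to absorption.

\subsection{A Lyapunov function}

Let $\mathcal P$ be the convex hull of $\cY\cup\{0\}$. Let $N$ be the number of elements of $\cY\cup\{0\}$, let $r$ be the largest norm of a product, and put $m=N(r+3)$. With $V(c)=\sum_i(c_i\log c_i-c_i)$ for $c\in\R^d_{\ge0}$, define
\begin{equation}\label{eq:U}
U(x)=\min\big\{V(x+\one-mp)\colon p\in\mathcal P,\ mp\le x+\one\big\},\qquad x\in\Z^d_{\ge0}.
\end{equation}
Note that $U\ge-d$. By compactness and strict convexity there is a unique minimiser $p(x)$. Write $c(x)=x+\one-mp(x)$, so that
\begin{equation}\label{eq:c}
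x_i+1-2m\le c_i(x)\le x_i+1 .
\end{equation}

\begin{Lemma}\label{lem:convex}
All coordinates of $c(x)$ are positive. The vector $w(x)=\log c(x)$ satisfies
$$w(x)\cdot p(x)=h(w(x))\ge0,$$
and for all states $x,\tilde x$,
\begin{equation}\label{eq:sub}
U(x)-U(\tilde x)\le w(x)\cdot(x-\tilde x).
\end{equation}
\end{Lemma}

\begin{proof}
We drop the argument $x$. If $c_i=0$, then $p_i>0$, and the right derivative of $t\mapsto V(c+tmp)$ at zero is $-\infty$. Since $(1-t)p$ is admissible in \eqref{eq:U}, this contradicts minimality.

The constraint $mp\le x+\one$ is thus inactive, and the first-order condition says that $p$ maximises $q\mapsto w\cdot q$ on $\mathcal P$. If $h(w)<0$, the only maximiser is $p=0$. But then $w\ge0$, and so $h(w)\ge0$. Therefore $h(w)\ge0$, and the maximum equals $h(w)$. Finally, convexity of $V$ gives
$$U(\tilde x)-U(x)\ge w\cdot\big(c(\tilde x)-c\big)=w\cdot(\tilde x-x)+m\,w\cdot\big(p-p(\tilde x)\big)\ge w\cdot(\tilde x-x).$$
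\end{proof}

The next lemma says that only unlikely reactions can raise $U$ by much.

\begin{Lemma}\label{lem:step}
There is $C_1>0$ such that, for every reaction $y\to y'$ and every state $x\ge y$,
\begin{equation}\label{eq:step}
U(x+y'-y)-U(x)\le C_1\Big(1+\log\frac{\Lambda(x)}{(x)_y}\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:expmom}
\sup_x E_x\exp\Big(\big(U(Y_1)-U(x)\big)^+/C_1\Big)<\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Let $x'=x+y'-y$. Write $p,c,w$ for $p(x'),c(x'),w(x')$, and $h$ for $h(w)$. The letter $C$ denotes constants that depend only on the network.

By (E1), every vector that has non-positive inner product with all $s-y$, $s\in\cY$, has non-positive inner product with $y'-y$. By Farkas' lemma, $y'-y$ is a non-negative linear combination of the vectors $s-y$. Together with \eqref{eq:sub} this gives
\begin{equation}\label{eq:farkas}
U(x')-U(x)\le w\cdot(y'-y)\le C(h-w\cdot y).
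\end{equation}
We bound $h-w\cdot y$ by means of three estimates. Note that $x_i-2\le x_i'\le x_i+r$ and $\Lambda(x)\ge1$.

First, \eqref{eq:c} gives $x_i\le c_i+2m+1\le(2m+2)\max(c_i,1)$. Hence
\begin{equation}\label{eq:est1}
\log\,(x)_y\le w^+\cdot y+C .
\end{equation}

Second, we claim that
\begin{equation}\label{eq:est2}
h\le\log\Lambda(x)+C .
\end{equation}
Write $p$ as a convex combination of the elements of $\cY\cup\{0\}$. By Lemma \ref{lem:convex}, every element $s$ with positive weight satisfies $w\cdot s=h$. Choose one with weight at least $1/N$. If $s=0$, then $h=0$ and \eqref{eq:est2} holds. Otherwise, each $i$ with $s_i\ge1$ satisfies
$$r+3=m/N\le mp_i\le x_i'+1\le x_i+r+1 .$$
Thus $x_i\ge2$ and $c_i\le x_i+r+1\le(r+3)(x_i-1)$. It follows that $e^h=\prod_ic_i^{s_i}\le(r+3)^2(x)_s$, which proves \eqref{eq:est2}.

Third, we claim that
\begin{equation}\label{eq:est3}
h-w_i\le\log\Lambda(x)+C\qquad\text{if }y_i\ge1\text{ and }w_i<0 .
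\end{equation}
Indeed, $c_i<1$ implies $p_i>0$, so some source $s$ with $w\cdot s=h$ contains $S_i$. As $w_i<0\le h$ and $|s|\le2$, we have $s=S_i+S_j$ with $j\ne i$. Since $x_i\ge1$, we get $\Lambda(x)\ge x_j$. Therefore $e^{h-w_i}=c_j\le x_j+r+1\le(r+2)\Lambda(x)$.

Now put $R=\log(\Lambda(x)/(x)_y)\ge0$, and count with multiplicity the molecules $S_i$ of $y$ with $w_i<0$.
\begin{itemize}
\item If there are none, then $h-w\cdot y=h-w^+\cdot y\le R+C$ by \eqref{eq:est1} and \eqref{eq:est2}.
\item If there is one, say $S_i$, then $h-w\cdot y=(h-w_i)-w^+\cdot y\le R+C$ by \eqref{eq:est1} and \eqref{eq:est3}.
\item If there are two, say $S_i$ and $S_{i'}$, then $\log\,(x)_y\le C$ by \eqref{eq:est1}. Using $h\ge0$ and \eqref{eq:est3}, we get $h-w\cdot y\le(h-w_i)+(h-w_{i'})\le2R+C$.
\end{itemize}
With \eqref{eq:farkas}, this proves \eqref{eq:step}. By \eqref{eq:jump}, each reaction contributes at most $C_0e^{-R}e^{1+R}=C_0e$ to the expectation in \eqref{eq:expmom}.
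\end{proof}

\subsection{The dominant reactions along a sequence of states}\label{sec:moves}

Fix a compatibility class $\cK$ and a sequence $x_n\in\cK$ with $|x_n|\to\infty$. After passing to a subsequence, each coordinate is either constant or tends to infinity. Let $I$ and $L\neq\emptyset$ be the corresponding sets of indices. We call the species in $I$ \emph{scarce} and those in $L$ \emph{abundant}.

Put $u_{n,j}=\log(x_{n,j}+1)$ for $j\in L$, and $u_{n,i}=0$ for $i\in I$. By a diagonal argument, we may assume that for each $a\in\Z^d$ the sequence $a\cdot u_n$ is bounded or tends to $+\infty$ or to $-\infty$. These sequences, taken modulo the bounded ones, form a totally ordered abelian group $\G$. Its positive elements are the sequences that tend to $+\infty$. The class $u\in\G^d$ of $(u_n)$ satisfies $u_j>0$ on $L$ and $u_i=0$ on $I$. For $v\in\G^d$, the $v$-maximal sources are defined as before.

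The following lemma is a form of the tier characterisation in \cite{ACKN}. Its proof is in the Appendix.

\begin{Lemma}\label{lem:tier}
Let $v\in\G^d$ agree with $u$ on $L$. Then $v\cdot(y'-y)\le0$ for every reaction with a $v$-maximal source, and the inequality is strict for at least one such reaction.
\end{Lemma}

A \emph{configuration} is a vector $z\in\Z^I_{\ge0}$ of counts of the scarce species. A source $s$ is \emph{available} at $z$ if its restriction $s_I$ satisfies $s_I\le z$. If no source is available, then $z$ is \emph{dead}. Otherwise its \emph{level} is
$$\ell(z)=\max\{u\cdot s\colon s\text{ is available at }z\}\ge0 .$$
There are finitely many possible levels. A \emph{move} from $z$ is a reaction $y\to y'$ such that $y$ is available at $z$ and $u\cdot y=\ell(z)$. It leads to $z+(y'-y)_I$. A \emph{path} is a finite, possibly empty, sequence of consecutive moves. Its \emph{displacement} is the sum in $\Z^d$ of their reaction vectors. Let $z^0=(x_n)_I$.

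\begin{Lemma}\label{lem:path}
Fix a path from $z^0$, with displacement $\xi$. The probability that the jump chain started from $x_n$ begins with the reactions of this path is bounded away from zero for large $n$. Moreover, $U(x_n+\xi)-U(x_n)$ is bounded above.
\end{Lemma}

\begin{proof}
At a state $x$ along the path, $(x)_s$ is of exact order $e^{u_n\cdot s}$ if $s$ is available, and is zero otherwise. Hence $\Lambda(x)/(x)_y$ is bounded in $n$ for the source $y$ of each move. Now apply \eqref{eq:jump} and \eqref{eq:step}.
\end{proof}

Since the order is at most two, there are three types of source. Type 1 contains no scarce species (this includes the source $0$). Type 2 consists of one scarce and one abundant molecule. Type 3 is non-zero and contains only scarce species. For $i\in I$ define
$$\beta_i=\max\big(\{0\}\cup\{u_j\colon j\in L,\ S_i+S_j\in\cY\}\big).$$
We call $S_i$ \emph{fast} if $\beta_i>0$ and \emph{slow} if $\beta_i=0$. If $z$ is not dead, then
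\begin{equation}\label{eq:present}
z_i\ge1\quad\Longrightarrow\quad \ell(z)\ge\beta_i .
\end{equation}
For $b\in\G$, define $v^b\in\G^d$ by
$$v^b_j=u_j\quad(j\in L),\qquad v^b_i=\min(0,b-\beta_i)\quad(i\in I).$$

\begin{Lemma}\label{lem:vb}
Let $b$ be the level of some configuration. Then $v^b\cdot s\le b$ for every source $s$. Every move $y\to y'$ from a configuration of level at least $b$ satisfies $v^b\cdot y=b$ and $v^b\cdot(y'-y)\le0$.
\end{Lemma}

\begin{proof}
A source $s$ of type 1 is available everywhere, so $v^b\cdot s=u\cdot s\le b$. For a source $S_i+S_j$ with $i\in I$ and $j\in L$, we have $v^b_i+u_j\le b-\beta_i+u_j\le b$. For type 3 we have $v^b\cdot s\le0\le b$.

Now let $y\to y'$ be a move from $z$, where $\ell(z)\ge b$. If $y$ has type 1, then $v^b\cdot y=\ell(z)\ge b$. If $y=S_i+S_j$ with $i\in I$ and $j\in L$, then $\ell(z)=u_j\le\beta_i\le\ell(z)$ by \eqref{eq:present}, so $v^b\cdot y=b$. If $y$ has type 3, then $\ell(z)=0=b$, the species in $y$ are slow by \eqref{eq:present}, and $v^b\cdot y=0$. In each case $v^b\cdot y=b$, so $y$ is $v^b$-maximal and Lemma \ref{lem:tier} applies.
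\end{proof}

\subsection{Traps}

\begin{Definition}
A non-empty set $\cT$ of configurations is a \emph{trap} with \emph{base} $b$ if
\begin{itemize}
\item it is closed under moves and contains no dead configuration,
\item the smallest level in $\cT$ is $b$, and from each element of $\cT$ there is a path to level $b$,
\item every move $y\to y'$ from an element of $\cT$ satisfies $v^b\cdot(y'-y)=0$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:descent}
If there is no trap, then some path from $z^0$ either ends in a dead configuration or has a displacement $\xi$ with $U(x_n+\xi)-U(x_n)\to-\infty$.
\end{Lemma}

\begin{proof}
Suppose that no dead configuration can be reached from $z^0$. For $z$ reachable from $z^0$, let $\underline\ell(z)$ be the smallest level reachable from $z$. This quantity does not decrease along paths. Choose a reachable $z^1$ for which it is largest, and put $b=\underline\ell(z^1)$. Every configuration reachable from $z^1$ then has level at least $b$ and has a path to level $b$.

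Let $z$ be reachable from $z^1$ and of level $b$. The configurations reachable from $z$ satisfy the first two conditions for a trap, so they violate the third. By Lemma \ref{lem:vb}, there is thus a path from $z$ to a configuration of level $b$ whose displacement has negative product with $v^b$. Repeating this, we obtain an infinite sequence of configurations of level $b$, consecutive ones being joined by such paths.

By Dickson's lemma, every infinite sequence in $\Z^I_{\ge0}$ has two terms with the earlier one at most the later one. Hence there are configurations $z'\le z''$ of level $b$, a path from $z^0$ to $z'$ with displacement $\xi'$, and a path from $z'$ to $z''$ with displacement $\zeta$, such that $v^b\cdot\zeta<0$. Here $\zeta_I=z''-z'\ge0$. If $i\in I$ and $\zeta_i>0$, then $z_i''\ge1$, so $\beta_i\le b$ by \eqref{eq:present} and $v^b_i=0$. Therefore $u\cdot\zeta=v^b\cdot\zeta<0$.

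Put $\xi=\xi'+\zeta$. By \eqref{eq:c}, $w_j(x_n+\xi)=u_{n,j}+o(1)$ for $j\in L$, while $w_i(x_n+\xi)$ is bounded above for $i\in I$. Since $\zeta_I\ge0$, \eqref{eq:sub} gives
$$U(x_n+\xi)-U(x_n+\xi')\le w(x_n+\xi)\cdot\zeta\le u_n\cdot\zeta+O(1)\longrightarrow-\infty .$$
Finally, $U(x_n+\xi')-U(x_n)$ is bounded above by Lemma \ref{lem:path}.
\end{proof}

We now show that every trap involves the blocking seen in \eqref{eq:four}.

\begin{Lemma}\label{lem:block}
Every trap $\cT$ has base $0$. Moreover, there is a source $S_i+S_{i'}$ (possibly with $i=i'$) such that $S_i$ and $S_{i'}$ are slow, each of them is present in some element of $\cT$ of level $0$, and $S_i+S_{i'}$ is available at no element of $\cT$ of level $0$.
\end{Lemma}

\begin{proof}
Let $b$ be the base, and let $Q\subseteq I$ index the species present in some element of $\cT$. Define $v\in\G^d$ by $v=v^b$ on $L\cup Q$ and $v_i=-2\max_{j\in L}u_j$ on $I\setminus Q$. A source $s$ that contains a species of $I\setminus Q$ has $v\cdot s<0$. The source and the product of a move from $\cT$ are supported in $L\cup Q$, and such moves exist. By Lemma \ref{lem:vb}, the $v$-maximal sources are therefore the sources $s$ supported in $L\cup Q$ with $v^b\cdot s=b$.

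Lemma \ref{lem:tier} yields a reaction $y\to y'$ with such a source and with $v\cdot(y'-y)<0$. By the definition of a trap, it is not a move from any element of $\cT$. We examine the type of $y$.

If $y$ has type 1, then $u\cdot y=b$, and $y\to y'$ is a move from every configuration of level $b$. This is impossible.

Suppose $y=S_i+S_j$ with $i\in Q$ and $j\in L$. From $v_i^b+u_j=b$ and $u_j\le\beta_i$ we get $u_j=\beta_i\ge b$. Take an element of $\cT$ in which $S_i$ is present, and a path from it to level $b$. If no move of this path has $S_i$ in its source, then $S_i$ is present at the end. By \eqref{eq:present} we then have $\beta_i=b$, so $y\to y'$ is a move from the final configuration. If instead a move from some $z$ on the path has $S_i$ in its source, then $\ell(z)\ge\beta_i>0$. That source must then have type 2, which gives $\ell(z)\le\beta_i$. Hence $y\to y'$ is a move from $z$. Both cases are impossible.

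Thus $y$ has type 3. Since $v^b\le0$ on $I$ and $v^b\cdot y=b\ge0$, we have $b=0$ and the species in $y$ are slow. At level $0$ every reaction with an available source is a move. So $y$ is available at no element of $\cT$ of level $0$. On the other hand, moves from positive levels do not consume slow species. Each slow species of $Q$ is therefore present in some element of $\cT$ of level $0$. In particular $|y|=2$.
\end{proof}

\begin{Lemma}\label{lem:notrap}
Under Assumption \ref{as:open} there is no trap.
\end{Lemma}

\begin{proof}
Suppose that $\cT$ is a trap. Its base is $0$ by Lemma \ref{lem:block}. Since sources of type 1 are available everywhere, there is none except possibly $0$. It follows that the level of a configuration that is not dead depends only on its fast molecules, and is $0$ exactly when there are none. The moves from a positive level also depend only on the fast molecules.

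\emph{Case} (a). As $0\in\cY$, no configuration is dead. Adding slow molecules does not change the level, so a path remains a path when the same slow molecules are added to all its configurations.

Let $\cT'$ be the set of configurations reachable from the empty one, and let $z^*\in\cT$ have level $0$. Then $z^*$ consists of slow molecules. Hence $\cT'+z^*\subseteq\cT$, and every move from $\cT'$ satisfies $v^0\cdot(y'-y)=0$. If $z\in\cT'$, then a path from $z+z^*$ to level $0$, stopped when it first reaches that level, is also a path from $z$ to level $0$. Thus $\cT'$ is a trap with base $0$.

If $z,z'\in\cT'$ have level $0$, then the path that produces $z'$ from the empty configuration can be run from $z$. So $z+z'\in\cT'$, and it has level $0$. This contradicts Lemma \ref{lem:block} for $\cT'$.

\emph{Case} (b). Let $j\in L$, and let $S_i+S_{i'}$ be the source in Lemma \ref{lem:block}. Neither $S_j$ nor $2S_j$ is a source, since they would have type 1. Neither $S_j+S_i$ nor $S_j+S_{i'}$ is a source, since $S_i$ and $S_{i'}$ are slow. This contradicts (b).

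\emph{Case} (c). By case (a) we may assume $0\notin\cY$. There is an abundant species $A$ and, by Lemma \ref{lem:block}, a slow species $B$. The species $A$ occurs in some source, since otherwise (E1), applied to the unit vector of $A$, would show that it occurs in no complex. That source has the form $A+D$ with $D$ fast. Hence the species are exactly $A,D,B$, and
$$\cY\subseteq\{A+D,\ B,\ 2B,\ D,\ D+B,\ 2D\}.$$
The source in Lemma \ref{lem:block} is $2B$. The empty configuration is dead, so the only element of $\cT$ of level $0$ is a single molecule of $B$. In particular, $B$ is a source. In the order $A,D,B$ we have $v^0=(u_A,-u_A,0)$.

Every reaction with source $B$ is a move from $\cT$, so it has the form
$$B\to kA+kD+lB .$$
Here $k\ge1$, since $k=0$ would force $l=1$. Thus $D$ is present in an element of $\cT$, and every reaction with source $A+D$ is a move from $\cT$ as well. It has the form $A+D\to k'A+k'D+l'B$. Condition (E1) for $w=(3,1,1)$ gives $4k'+l'\le4$. As source and product differ, $k'=0$.

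Firing the first reaction once and the second $k$ times leads to the configuration with $l+kl'$ molecules of $B$ and no $D$. Hence
\begin{equation}\label{eq:kl}
l+kl'=1
\end{equation}
for every pair of such reactions. In particular $l'\in\{0,1\}$, and $l'$ is the same for all reactions with source $A+D$.

For real $a\ge2$, let $w=(a,-a-l',-1)$. Then $w\cdot B=-1$ and $w\cdot(A+D)=-l'$, while $w\cdot s\le-2$ for the other sources. By \eqref{eq:kl}, all reactions with source $B$ or $A+D$ have reaction vectors orthogonal to $w$. So $w$ is orthogonal to $\St$ by (E2). Subtracting the vectors for two values of $a$ shows that $x_A-x_D$ is constant on $\cK$. This is impossible, as $A$ is abundant and $D$ is scarce.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a compatibility class $\cK$, and let $\cA$ be its set of absorbing states. The following reduction is proved in the Appendix.

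\begin{Lemma}\label{lem:markov}
Suppose there is a finite set $F\subseteq\cK$ such that, from every state of $\cK$, the number of jumps needed to reach $F\cup\cA$ has a finite exponential moment. Then the conclusions of Theorem \ref{thm:main} hold on $\cK$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For integers $k,M\ge1$, define
$$\Delta_k^M=\begin{cases}-M&\text{if }Y_k\in\cA,\\ \max\big(U(Y_k)-U(Y_0),-M\big)&\text{otherwise},\end{cases}
\qquad H_k=\sum_{j=1}^k\big(U(Y_j)-U(Y_{j-1})\big)^+ .$$
Then $-M\le\Delta_k^M\le H_k$, and $\Delta^M_k$ is non-increasing in $M$. By \eqref{eq:expmom} and the Markov property, $\sup_xE_xe^{H_k/C_1}<\infty$ for each $k$.

We claim that there is an integer $K$ with the following property: for every $x\in\cK\setminus\cA$ with $|x|\ge K$, there is $1\le k(x)\le K$ such that
\begin{equation}\label{eq:drift}
E_x\Delta^K_{k(x)}\le-1 .
\end{equation}
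If not, there are $x_n\in\cK\setminus\cA$ with $|x_n|\ge n$ and $E_{x_n}\Delta^n_k>-1$ for all $1\le k\le n$. Pass to a subsequence as in Section \ref{sec:moves}. By Lemmas \ref{lem:descent} and \ref{lem:notrap}, there is a path from $z^0$ that ends in a dead configuration, or along which the change in $U$ tends to $-\infty$. Its length $k$ is positive, because the $x_n$ are not absorbing. By Lemma \ref{lem:path}, the chain follows this path with probability at least some $\delta>0$ for large $n$. Hence, for each fixed $M$ and all large $n$ in the subsequence,
$$E_{x_n}\Delta_k^n\le E_{x_n}\Delta_k^M\le\sup_xE_xH_k-\delta M .$$
The right-hand side is below $-1$ for large $M$. This contradiction proves the claim.

Let $F=\{x\in\cK\colon|x|<K\}$ and $x\in\cK\setminus(F\cup\cA)$. Write $\Delta=\Delta^K_{k(x)}$, so that $|\Delta|\le K+H_K$. For $0<\theta\le1/(2C_1)$, \eqref{eq:drift} gives
$$E_xe^{\theta\Delta}\le1+\theta E_x\Delta+\theta^2E_x\big(\Delta^2e^{\theta|\Delta|}\big)\le1-\theta+C_2\theta^2,$$
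where $C_2$ does not depend on $x$ or $\theta$. Fix $\theta$ such that $\rho=1-\theta+C_2\theta^2<1$. Let $W=e^{\theta U}$ on $\cK\setminus\cA$ and $W=0$ on $\cA$. Then
$$E_xW(Y_{k(x)})\le\rho W(x),\qquad x\in\cK\setminus(F\cup\cA).$$

Define $t_0=0$ and $t_{j+1}=t_j+k(Y_{t_j})$, up to the first index $J$ with $Y_{t_J}\in F\cup\cA$. Since $W\ge e^{-\theta d}$ outside $\cA$, the strong Markov property gives
$$e^{-\theta d}P_x(J>j)\le E_x\big(W(Y_{t_j});\,J>j\big)\le\rho^jW(x).$$
The set $F\cup\cA$ is reached within $KJ$ jumps, so Lemma \ref{lem:markov} completes the proof.
\end{proof}

\section{Discussion}

The stability of strongly endotactic stochastic systems is now determined in terms of their order. In order one they are always ergodic \cite{Xu1}. In order two they may be positive recurrent, null recurrent or transient, but one inflow guarantees exponential ergodicity. In order three an inflow is no longer enough.

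The bound on the order is used in two places. In Lemma \ref{lem:step}, a scarce molecule needs only one partner in order to react. In Lemmas \ref{lem:vb} and \ref{lem:block}, a source of positive level contains at most one scarce molecule. Both properties fail for the source $A+2B$ in Proposition \ref{prop:three}.

Some questions remain. Assumption \ref{as:open} is a sufficient condition, and we do not give a criterion that decides the recurrence of every network of order two. Proposition \ref{prop:case} shows that such a criterion must involve the rate constants. Next, the four-species network \eqref{eq:four} escapes without entering a closed class, whereas our smallest transient closed class needs five species. We do not know whether four suffice for that in order two. Finally, it would be interesting to know which inflows make an endotactic network of order two positive recurrent when it is not strongly endotactic. Lemma \ref{lem:block} does not extend to that case, since all the dominant reactions may then preserve the relevant linear form.

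\section{Appendix}

\subsection{Proof of Lemma \ref{lem:tier}}

Represent $v$ by vectors $v_n\in\R^d$ that agree with $u_n$ on $L$. Let $\mathcal V$ be the finite set consisting of the reaction vectors and the differences of sources. Let $H$ be the span of those $a\in\mathcal V$ for which $v\cdot a=0$ in $\G$. The orthogonal projection of $v_n$ onto $H$ is bounded in $n$. Subtracting it from $v_n$ gives a real vector $\bar v_n$. For large $n$, the sign of $\bar v_n\cdot a$ equals that of $v\cdot a$ for all $a\in\mathcal V$. The first assertion thus follows from (E1).

Suppose that none of the inequalities is strict. By (E2), $\bar v_n$ is orthogonal to $\St$ for large $n$. Then $v\cdot a=0$ for every reaction vector $a$, so $\St\subseteq H$. As $x_n-x_1\in\St$, it follows that $v_n\cdot(x_n-x_1)=O(|x_n|)$. However, the scarce coordinates are constant, and so
$$v_n\cdot(x_n-x_1)=\sum_{j\in L}(x_{n,j}-x_{1,j})\log(x_{n,j}+1),$$
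which is of exact order $|x_n|\log|x_n|$. This is a contradiction.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:markov}}

We first show that every $x\in\cK$ leads to a closed class. This is clear if $x$ leads to $\cA$. Otherwise, every state reachable from $x$ leads to $F$. Among these states choose $\tilde x$ for which the set $F'$ of states in $F$ reachable from $\tilde x$ is minimal under inclusion. Every state reachable from $\tilde x$ then leads to all of $F'$. Hence $F'$ lies in a closed class.

Next, let $\mathcal B\subseteq\cK$ be a set that the chain cannot leave. Let $\mathcal B_0\subseteq\mathcal B$ contain $\mathcal B\cap\cA$ and be reachable in a positive number of steps from each state of $\mathcal B\cap F$. We claim that $\tau=\min\{k\ge1\colon Y_k\in\mathcal B_0\}$ has a finite exponential moment from every state of $\mathcal B$. By hypothesis it suffices to consider initial states in $\mathcal B\cap F$.

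As $F$ is finite, there are $n_0$ and $\varepsilon>0$ such that $P_x(\tau\le n_0)\ge\varepsilon$ for these states. A \emph{trial} starts in $\mathcal B\cap F$, runs for $n_0$ steps, and then continues until the chain is in $F\cup\cA$. It succeeds if it visits $\mathcal B_0$ after its start. A failed trial ends in $\mathcal B\cap F$, where the next one begins. Only finitely many states can be reached from $F$ in $n_0$ steps. Hence, for small $\eta>0$, the length $\sigma$ of a trial satisfies $E_xe^{\eta\sigma}\le1+\varepsilon/2$ for all $x\in\mathcal B\cap F$. It follows that
$$E_x\big(e^{\eta\sigma};\text{ the trial fails}\big)\le1-\varepsilon/2,\qquad E_xe^{\eta\tau}\le(1+\varepsilon/2)\sum_{j\ge0}(1-\varepsilon/2)^j<\infty,$$
which proves the claim.

Apply the claim with $\mathcal B=\cK$ and $\mathcal B_0$ the union of the closed classes. Apply it again with $\mathcal B$ a closed class that is not an absorbing state and $\mathcal B_0$ one of its states. The jump chain is thus a.s.\ either absorbed or recurrent from some time on, so there is no explosion. The jump rates at non-absorbing states are bounded below by the smallest rate constant. The entrance and return times therefore have finite exponential moments in continuous time as well. Finally, an irreducible non-explosive chain whose return time to a state has a finite exponential moment is positive recurrent and exponentially ergodic \cite[Section 6.6]{WJA}.\hfill$\square$

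\end{document}
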